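\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Short proofs on a generalization of Tuza's conjecture]{Short proofs of results on a generalization of Tuza's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on a hypergraph version of Tuza's conjecture, Aharoni and Zerbib showed that $k$-uniform hypergraphs with all degrees at most $2$ satisfy $\tau\le\lceil\frac{k+1}{2}\rceil\nu$. Their proof rests on Brooks' theorem, and treats its exceptional graphs separately. We give a proof by greedy counting, which quotes no theorem and has no cases. We also shorten the proof of their bound $\frac{k^2}{2k-1}$ for fractional covers in $k$-partite hypergraphs. Finally, a short argument improves their upper bound on fractional $2$-covers of $2$-intersecting $k$-uniform hypergraphs from $\frac{k^2}{4}+k-2$ to $\frac{k^2}{4}$.
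\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}
All hypergraphs here are finite, and $|H|$ stands for the number of edges of $H$. We write $\Delta(H)$ for the largest number of edges through one vertex, $\nu(H)$ for the largest number of pairwise disjoint edges, and $\tau(H)$ for the least number of vertices needed to meet every edge. We call $H$ {\em connected} if its edges cannot be split into two nonempty classes so that edges from different classes are always disjoint.

Let $H$ be $k$-uniform and let $m<k$. Replacing each edge by the collection of its $m$-subsets gives a hypergraph $H^{(m)}$. Put $\nu^{(m)}(H)=\nu(H^{(m)})$ and $\tau^{(m)}(H)=\tau(H^{(m)})$. A {\em fractional $m$-cover} of $H$ gives nonnegative weights to the $m$-sets of vertices, so that the $m$-subsets of each edge weigh at least $1$ together. The least total weight of such a cover is $\tau^{*(m)}(H)$. The suprema of $\tau^{(m)}(H)$ and of $\tau^{*(m)}(H)$, over all $k$-uniform $H$ with $\nu^{(m)}(H)=1$, are denoted by $g(k,m)$ and $g^*(k,m)$ respectively.

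\subsection{Tuza's conjecture and its generalization}
Tuza \cite{tuza} conjectured that a graph with at most $t$ edge-disjoint triangles can be made triangle-free by deleting at most $2t$ edges. Aharoni and Zerbib placed this in the following setting, in which triangles belong to the case $k=3$.

\begin{conjecture}\cite{az}\label{conj}
All $k$-uniform hypergraphs $H$ satisfy
$$\tau^{(k-1)}(H)\le\Big\lceil\frac{k+1}{2}\Big\rceil\nu^{(k-1)}(H).$$
\end{conjecture}

Parker \cite{parker} verified the conjecture when $\nu^{(k-1)}(H)\le3$. Its fractional versions were studied in \cite{basit,gs}, and Wang \cite{wang} recently proved the sharp inequality $\tau^{*(k-1)}(H)\le\frac{k+1}{2}\nu^{(k-1)}(H)$.

The constant in the conjecture is the value of $g(k,k-1)$. In \cite{az} this value is derived from the following result, which is Theorem 1.9 there. (Statement numbers refer to the arXiv version.)

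\begin{theorem}\cite{az}\label{main}
Every $k$-uniform hypergraph $H$ with $\Delta(H)\le2$ satisfies
$$\tau(H)\le\Big\lceil\frac{k+1}{2}\Big\rceil\nu(H).$$
\end{theorem}

The only earlier proof we know is the original one. It bounds the number of edges by applying Brooks' theorem \cite{brooks} to the line graph, after disposing of complete graphs and odd cycles in a separate lemma.

\subsection{Aims, results and plan of the paper}
No single result of \cite{az} is designated as its main theorem. We take this to be Theorem \ref{main}, the one theorem stated in its introduction, and our main aim is to prove it more simply. This is done in Section \ref{degree}. The point is that Brooks' theorem is not needed: a greedy count falls short of it by a single edge, and that edge is lost in the rounding.

We also treat the other two theorems that \cite{az} proves for general $k$. In Section \ref{values}, after deducing the value of $g(k,k-1)$, we show that
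$$g^*(k,2)\le\frac{k^2}{4},$$
which sharpens the upper bound in Theorem 3.3 of \cite{az}. In Section \ref{partite} we give a short proof of its Theorem 4.10, that $k$-partite hypergraphs satisfy
$$\tau^{*(k-1)}(H)\le\frac{k^2}{2k-1}\,\nu^{(k-1)}(H).$$
This constant is smaller than $\frac{k+1}{2}$, so the bound does not follow from Wang's.

The only outside facts we use are the existence of projective planes of prime order and the Prime Number Theorem. Both serve only in the lower bound on $g^*(k,2)$, which is reproduced from \cite{az}.

\section{Hypergraphs of maximal degree $2$}\label{degree}

The following count takes the place of Brooks' theorem. The greedy procedure behind it is standard, and is the one used by Duchet and Meyniel \cite{dm} to find small connected dominating sets.

\begin{lemma}\label{greedy}
If $H$ is connected and $k$-uniform, and $\Delta(H)\le2$, then $|H|\le k\nu(H)+1$.
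\end{lemma}

\begin{proof}
Each edge meets at most $k$ others. Choose an edge, and delete it together with all edges meeting it. This deletes at most $k+1$ edges. As long as edges remain, by connectivity one of them meets a deleted edge. Choose such an edge, and delete it together with all remaining edges meeting it. This deletes at most $k$ edges, since one of the edges it meets is already gone. The chosen edges are pairwise disjoint, so there are at most $\nu(H)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\tau$ and $\nu$ are additive over components, so let $H$ be connected. Pair off intersecting edges for as long as possible, using each edge at most once. Suppose that this gives $p$ pairs and leaves $s$ single edges. The single edges are pairwise disjoint, so $s\le\nu(H)$. One vertex meets both edges of a pair, so $\tau(H)\le p+s$. By Lemma \ref{greedy},
$$2\tau(H)\le(2p+s)+s\le|H|+\nu(H)\le(k+1)\nu(H)+1.$$
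Since $\tau(H)$ is an integer,
$$\tau(H)\le\Big\lceil\frac{(k+1)\nu(H)}{2}\Big\rceil\le\Big\lceil\frac{k+1}{2}\Big\rceil\nu(H).\qedhere$$
\end{proof}

The pairing step is taken from \cite{az}. What has changed is the bound on $|H|$. Brooks' theorem gives $|H|\le k\nu(H)$, but with exceptions. Lemma \ref{greedy} has no exceptions, and the last line of the proof shows that its extra $1$ costs nothing.

\section{Two values}\label{values}

\subsection{The value of $g(k,k-1)$}
For completeness we deduce this value, and with it the sharpness of Theorem \ref{main}. The structural observation in the proof is well known; versions of it appear in \cite{basit,parker}.

\begin{proposition}\cite{az}
For $k\ge2$ we have $g(k,k-1)=\lceil\frac{k+1}{2}\rceil$.
\end{proposition}

\begin{proof}
Let $H$ be $k$-uniform, with $\nu^{(k-1)}(H)=1$ and $\tau^{(k-1)}(H)>1$. Take distinct edges $e,f$, and put $C=e\cap f$ and $U=e\cup f$. Then $|C|=k-1$ and $|U|=k+1$. An edge missing a vertex $c\in C$ contains all other vertices of $e$ and of $f$, and so equals $U\setminus\{c\}$. Such an edge $h$ exists, because $\tau^{(k-1)}(H)>1$. A set $C\cup\{w\}$ with $w\notin U$ meets $h$ in only $k-2$ vertices, so it is not an edge. Hence all edges lie in $U$. It follows that $\Delta(H^{(k-1)})\le2$, and Theorem \ref{main}, applied to the $k$-uniform hypergraph $H^{(k-1)}$, gives the upper bound.

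For the lower bound, let $H$ consist of all $k$-subsets of a $(k+1)$-set. Any two of its $k+1$ edges share a $(k-1)$-set, and no three do.
\end{proof}

\subsection{The asymptotic value of $g^*(k,2)$}
The upper bound in \cite{az} is $\frac{k^2}{4}+k-2$. It is obtained by comparing all edges with two fixed ones. We let the second edge depend on a vertex of the first, as in the branching argument of Erd\H{o}s and Lov\'asz \cite{el}. A single weight then suffices.

\begin{theorem}
For every $k\ge3$ we have $g^*(k,2)\le\frac{k^2}{4}$. Moreover, $g^*(k,2)=\frac{k^2}{4}+o(k^2)$.
\end{theorem}

\begin{proof}
Let $H$ be $k$-uniform with $\nu^{(2)}(H)=1$, and fix an edge $e$. If a vertex $u\in e$ lies in all edges, then every edge contains one of the pairs $\{u,v\}\subseteq e$, and there are $k-1\le\frac{k^2}{4}$ of these. Otherwise, for each $u\in e$ choose an edge $f_u$ missing $u$, and add weight $\frac14$ to each of the $k$ pairs $\{u,v\}$ with $v\in f_u$. The total weight is $\frac{k^2}{4}$. Every edge contains at least two vertices $u\in e$, and for each of them at least two vertices $v\in f_u$. So its pairs receive weight at least $1$.

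The lower bound is the construction of \cite{az}. For large $k$, the Prime Number Theorem gives a prime $q=(\frac12-o(1))k$ with $2(q+1)\le k$. Take two disjoint projective planes of order $q$, each having $N=q^2+q+1$ lines. For each choice of one line from each plane, form an edge from their union and $k-2(q+1)$ new vertices that belong to no other edge. Any two of these $N^2$ edges share at least two vertices.

A pair of points from different planes lies in $(q+1)^2$ edges, a pair from the same plane lies in $N\le(q+1)^2$ edges, and any other pair lies in at most one. Summing the covering conditions over all edges, we see that every fractional $2$-cover has total weight at least $N^2/(q+1)^2\ge q^2=\frac{k^2}{4}+o(k^2)$.
\end{proof}

\section{$k$-partite hypergraphs}\label{partite}

In this section $k\ge2$ and $H$ is $k$-partite. That is, its vertices are split into $k$ classes and each edge has one vertex in every class, so an edge may be viewed as a vector with $k$ coordinates.

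\begin{theorem}\cite{az}\label{kpartite}
Every $k$-partite hypergraph $H$ satisfies
$$\tau^{*(k-1)}(H)\le\frac{k^2}{2k-1}\,\nu^{(k-1)}(H).$$
\end{theorem}

The proof in \cite{az} passes through six claims. It builds two covers, justifies one of them by an exchange of many edges at once, and selects the cheaper. We keep its notion of a mimicking edge, but verify directly one fixed convex combination of the two covers. The largest exchange then needed is of two edges for three, a move that also occurs in \cite{basit}.

A {\em face} of an edge is a subset of size $k-1$. Let $G$ be the graph whose vertices are the edges of $H$, two of them being {\em neighbors} if they share a face, namely if they differ in exactly one coordinate. Then $\nu^{(k-1)}(H)$ is the largest size of an independent set in $G$. We need two standard properties of such graphs.

\begin{lemma}\label{grid}
\hfill
\begin{enumerate}
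\item Two distinct neighbors of $e$ are neighbors of each other if and only if they meet $e$ in the same face.
\item $G$ has no induced cycle of length $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If they meet $e$ in the same face, they share it. If not, one differs from $e$ only in a coordinate $i$ and the other only in a coordinate $j\ne i$, so they differ from each other in both.

(2) Walk once around such a cycle. By (1), consecutive steps change different coordinates, so no coordinate changes more than twice. The walk is closed, so no coordinate changes exactly once. Hence the number of steps is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kpartite}]
Let $M$ be a largest independent set in $G$. A {\em mimic} of $m\in M$ is an edge outside $M$ whose only neighbor in $M$ is $m$. Any two mimics of $m$ are neighbors, or else they could replace $m$ and enlarge $M$. So, by Lemma \ref{grid}(1), if $m$ has mimics then they all meet it in the same face $p(m)$.

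For each $m\in M$, put $k-1$ tokens on every face of $m$. Then add $k$ more tokens: all on $p(m)$ if $m$ has a mimic, and one on each face of $m$ otherwise. This uses $k^2|M|$ tokens. It suffices to show that the faces of every edge carry at least $2k-1$ tokens together, since dividing by $2k-1$ then gives the required fractional cover.

Suppose that an edge $e$ carries at most $2k-2$ tokens. Then $e\notin M$, and $e$ contains no face $p(m)$, so it is not a mimic. By the maximality of $M$, it therefore has at least two neighbors in $M$. These meet $e$ in distinct faces, each carrying at least $k-1$ tokens. So there are exactly two such neighbors, $m$ and $m'$, and the faces $e\cap m$ and $e\cap m'$ received no additional tokens.

Hence $m$ and $m'$ have mimics $f$ and $f'$. Since $e$ contains neither $p(m)$ nor $p(m')$, Lemma \ref{grid}(1) shows that neither mimic is a neighbor of $e$. Nor are $f$ and $f'$ neighbors, for then $f,m,e,m',f'$ would be an induced cycle of length $5$. Thus $(M\setminus\{m,m'\})\cup\{e,f,f'\}$ is independent, contradicting the choice of $M$.
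\end{proof}

\begin{thebibliography}{9}

\bibitem{az} R. Aharoni and S. Zerbib, A generalization of Tuza's conjecture, {\em J. Graph Theory} {\bf 94} (2020), 445--462; arXiv:1611.07497.

\bibitem{basit} A. Basit, D. McGinnis, H. Simmons, M. Sinnwell and S. Zerbib, Improved bounds on a generalization of Tuza's conjecture, {\em Electron. J. Combin.} {\bf 29} (2022), P4.14.

\bibitem{brooks} R. L. Brooks, On colouring the nodes of a network, {\em Proc. Cambridge Philos. Soc.} {\bf 37} (1941), 194--197.

\bibitem{dm} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, {\em Ann. Discrete Math.} {\bf 13} (1982), 71--73.

\bibitem{el} P. Erd\H{o}s and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in {\em Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai {\bf 10}, North-Holland, 1975, 609--627.

\bibitem{gs} V. Guruswami and S. Sandeep, Approximate hypergraph vertex cover and generalized Tuza's conjecture, {\em SIAM J. Discrete Math.} {\bf 39} (2025), 1312--1334.

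\bibitem{parker} A. Parker, New bounds on a generalization of Tuza's conjecture, {\em Electron. J. Combin.} {\bf 32} (2025), P2.20.

\bibitem{tuza} Zs. Tuza, A conjecture on triangles of graphs, {\em Graphs Combin.} {\bf 6} (1990), 373--380.

\bibitem{wang} S. Wang, A tight fractional version of generalized Tuza's conjecture, arXiv:2609.35836 (2026).

\end{thebibliography}

\end{document}
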